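\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,hyperref}
\newcommand{\kahler}{K\"ahler}
\newcommand{\mt}{\tilde m}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf Gravitational Waves Set by the Gravitino Mass in No-Scale Supergravity Inflation with a Complex Polonyi Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study No-Scale supergravity inflation with a Wess-Zumino superpotential and a Polonyi term. In this setting, observable gravitational waves have been obtained from an inflexion point tuned to a few parts in $10^4$ or better, with the gravitino mass only modulating the signal. We replace the inflexion point by one quartic term in the \kahler\ potential, which destabilises the imaginary part of the inflaton late in inflation, and we give the Polonyi term a CP-violating phase $\alpha$. The parameter that breaks supersymmetry then fixes the height of a broad peak in the scalar power spectrum. We derive the peak in closed form, at leading order in a large e-fold number, and find $\Omega_{GW}\propto(m_{3/2}\sin^2\alpha)^{-2}$ up to a logarithm. The logarithmic sensitivity of the peak to each parameter that generates it is at most about two. Benchmarks with $m_{3/2}\sin^2\alpha=0.1$--$10$ GeV have $n_s=0.969$--$0.975$, in agreement with ACT and SPT, and signals within reach of space-based interferometers. A detection would measure $m_{3/2}\sin^2\alpha$ and so bound the gravitino mass from below.
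\end{abstract}

\section{Introduction}

Space-based interferometers such as LISA, DECIGO and BBO will search for a stochastic background of Gravitational Waves (GW) between about a millihertz and a hertz. One possible source is a peak in the scalar power spectrum from inflation, which induces tensor modes at second order~\cite{Ananda,Baumann}. The peak is usually produced by an inflexion point of the inflaton potential. Its height is then very sensitive to the parameters, with logarithmic derivatives as large as $10^8$ in models that form primordial black holes~\cite{Cole}.

Such models also face new Cosmic Microwave Background (CMB) data. Combined with Planck and DESI, ACT gives $n_s=0.9743\pm0.0034$ and $r<0.038$~\cite{ACT}, and the inclusion of SPT gives $n_s=0.9728\pm0.0027$~\cite{SPT}. The CMB alone prefers somewhat lower values of $n_s$. A late inflexion point tends to lower the tilt, although single-field potentials with features that accommodate these data have recently been constructed~\cite{Wang}.

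No-Scale supergravity allows one to relate these questions to supersymmetry (SUSY) breaking. Ellis, Nanopoulos and Olive (ENO) obtained Starobinsky inflation from a Wess-Zumino superpotential~\cite{ENO1,ENO2}. Crispim Rom\~ao and King (CRK) added a Polonyi term, which generates a gravitino mass~\cite{CRK1}. Nanopoulos, Spanos and Stamou (NSS) produced an inflexion point with a two-parameter deformation of the \kahler\ potential~\cite{NSS,Stamou,SS}.

In~\cite{CRK2}, CRK combined these ingredients and found numerically that the GW signal is correlated with the gravitino mass. However, their benchmarks need relative adjustments of a \kahler\ parameter $b$ between $7\times10^{-6}$ and $5\times10^{-4}$. The Polonyi term acts like a further small shift of $b$, and the signal survives without it, so the signal does not determine $m_{3/2}$. The benchmarks also have $n_s=0.958$--$0.968$, about two standard deviations or more below the combined values above.

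In this work we keep the CRK superpotential and replace the NSS deformation by a one-parameter deformation which vanishes on the real axis. Inflation then ends through a waterfall in the imaginary direction. A complex Polonyi term is the only thing that pushes the field off the axis, so it controls both SUSY breaking and the size of the fluctuations. Our main result is that the peak of the power spectrum has height
\begin{equation}
P_{pk}\simeq\frac{27}{32\pi^3\,\nu_t^2N_c^3}\,\frac{H^3}{m_{Pl}^2\,m_{3/2}\sin^2\alpha}\ .
\label{main}
\end{equation}
Here $H$ is the Hubble rate during inflation, $\alpha$ is the phase of the Polonyi term, $N_c\sim40$ is set by the deformation and can be read off from the width of the peak, and $\nu_t\sim1.5$ is a growth rate that we compute. Since $H^3/m_{Pl}^2\approx300$ GeV, the peak is large for gravitino masses of interest to particle physics.

Several ingredients are known. Waterfalls produce peaks~\cite{GLW}, with a lognormal shape when the instability is mild~\cite{CGB,TY}. The closest work to ours is by Braglia, Linde, Kallosh and Finelli~\cite{BLKF}, who control the peak with a small linear term for the waterfall field, and whose estimate already scales as the inverse square of that term. Pi and Xiong analysed a biased waterfall with the $\delta N$ formalism~\cite{PX}. It is also known that a waterfall raises $n_s$ on a plateau~\cite{KL,KLY}. In those models the bias is a free parameter of a separate field. Here the waterfall field belongs to the inflaton multiplet and the bias is the SUSY-breaking parameter, which is what leads to~\eqref{main}. Two-field peaks in supergravity were studied in~\cite{AAK1,AAK2}. A different way of reading $m_{3/2}$ from GW, through gravitino domination of a universe with a pre-existing background, was proposed in~\cite{SK}.

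This work is organised as follows. Section~\ref{sec:model} defines the model and establishes its global properties. Section~\ref{sec:infl} treats the background evolution and the CMB observables. Section~\ref{sec:gw} derives the power spectrum, the GW signal and its dependence on the gravitino mass. We conclude in Section~\ref{sec:concl}.

\section{The No-Scale Supergravity Model}\label{sec:model}

We set the reduced Planck mass to $m_{Pl}=1$ and follow the notation of~\cite{CRK2}.

\subsection{The \kahler\ Potential and Superpotential}

The model is
\begin{align}
K&=-3\log\left(T+T^*-\frac{\Phi^*\Phi}{3}-\frac{(\Phi-\Phi^*)^4}{\Lambda^2}\right),\label{K}\\
W&=M^2\Phi+\frac{\hat\mu}{2}\Phi^2-\frac{\lambda}{3}\Phi^3\ .
\end{align}
Quartic terms of this form are commonly used to stabilise $T$~\cite{ENO2}. We write $\hat\mu=\mu\sqrt{c/3}$, $\lambda=\mu l$ and $M^2=\mu d$, and make three assumptions.
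\begin{enumerate}
\item As in~\cite{NSS,CRK2}, we work at tree level with the modulus fixed at $T=c/2$. We take the Starobinsky value $l=1/3$.
\item The CP symmetry $\Phi\to\Phi^*$ is broken only by $M^2$. Thus $\mu$, $l$ and $\Lambda$ are real and $d=|d|e^{i\alpha}$. A small $\Im d$ is technically natural, because CP is restored when it vanishes.
\item The evolution after slow roll does not strongly amplify a small non-adiabatic remainder, which we quantify in Section~\ref{sec:conv}.
\end{enumerate}

\subsection{Scalar Potential and Gravitino Mass}

Write $K=-3\log\Omega$ and $Z=-3\,\partial_\Phi\partial_{\Phi^*}\Omega$. The \kahler\ metric has determinant $3Z/\Omega^3$, and the no-scale identities reduce the F-term potential to $V=|\partial_\Phi W|^2/(Z\Omega^2)$. We define
\begin{equation}
z=u+iv=\frac{\Phi}{\sqrt{3c}}\ ,\qquad\delta=\frac dc\ ,\qquad\gamma=\frac{144\,c}{\Lambda^2}\ .
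\end{equation}
Then $\Omega=c\,\omega$, where
\begin{equation}
\omega=1-|z|^2-\gamma v^4\ ,\qquad Z=1+3\gamma v^2\ ,
\end{equation}
and we have exactly
\begin{equation}
V=\mu^2\,\frac{|\delta+z-z^2|^2}{Z\,\omega^2}\ ,\qquad
K_{zz^*}=\frac{3\left[1+3\gamma v^2(\omega+v^2)+4\gamma^2v^6\right]}{\omega^2}\ .
\label{V}
\end{equation}
On the real axis the deformation drops out, and the potential has a plateau of height $V_0=\mu^2/4=3H^2$ as $u\to1$.

The vacuum lies at $z=-\delta+O(\delta^2)$. Using $W=\sqrt3\,c^{3/2}\mu\,(\delta z+z^2/2-z^3/3)$, the gravitino mass is
\begin{equation}
m_{3/2}=e^{K/2}|W|=\frac{\sqrt3}{2}\,\mu|\delta|^2=3H|\delta|^2\ ,
\end{equation}
up to relative corrections $O(\delta)$. The CP-violating part of the Polonyi term is therefore
\begin{equation}
(\Im\delta)^2=\frac{\mt}{3H}\ ,\qquad\mt\equiv m_{3/2}\sin^2\alpha\ .
\label{mt}
\end{equation}

\subsection{Positivity and Absence of Trapping}

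With the NSS deformation the potential can be negative and the inflaton can get stuck~\cite{CRK2}. Neither happens here. Since $Z\ge1$, the metric is positive definite and $V\ge0$ on the whole field space $\omega>0$.

Moreover, \emph{for $\delta=0$ and every $\gamma\ge0$, the only stationary point of $V$ is $z=0$.} On the real axis this is clear from $V=\mu^2u^2/(1+u)^2$. Off the axis, let $Q=|z|^{-2}+|1-z|^{-2}+2/\omega$, so that
\begin{align}
\tfrac12\partial_u\ln V&=\frac{u}{|z|^2}-\frac{1-u}{|1-z|^2}+\frac{2u}{\omega}=uQ-\frac{1}{|1-z|^2}\ ,\label{du}\\
\tfrac12\partial_v\ln V&=v\left(Q+\frac{4\gamma v^2}{\omega}-\frac{3\gamma}{Z}\right).\label{dv}
\end{align}
Suppose that both vanish at a point with $v\neq0$. Equation~\eqref{dv} gives $Q\le3\gamma/Z<1/v^2$, and~\eqref{du} then gives $v^2<u|1-z|^2$. Hence $0<u<1$ and $v^2<u(1-u)$, that is, $|z|^2<u$. Inserting this in the first form of~\eqref{du}, with $|1-z|^2>(1-u)^2$ and $\omega<1-u^2$, we find
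\begin{equation}
\tfrac12\partial_u\ln V>1-\frac{1}{1-u}+\frac{2u}{1-u^2}=\frac{u}{1+u}>0\ ,
\end{equation}
which is a contradiction.

The potential diverges on the boundary $\omega=0$ except at $z=1$. Near that point $\omega\le2|1-z|$, so $\liminf V\ge V_0$. Every set $\{V\le\rho_0\}$ with $\rho_0<V_0$ is therefore compact, and Hubble friction drives any homogeneous solution with energy density $\rho<V_0$ to the vacuum. On such a set, a sufficiently small $\delta$ only displaces the non-degenerate minimum.

\section{Inflationary Dynamics and CMB Data}\label{sec:infl}

\subsection{The Plateau and the Critical Point}

We introduce $s=(1-z)/(1+z)=e^{-\xi-i\theta}$, with $|\theta|<\pi/2$. Then $1-|z|^2=4\Re s/|1+s|^2$ and $v=-2\Im s/|1+s|^2$, and~\eqref{V} becomes
\begin{equation}
V=V_0\,\frac{\left|1-s+\delta(1+s)^2/(2s)\right|^2}{Z\cos^2\theta}\left(\frac{1-|z|^2}{\omega}\right)^2,\qquad
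Z=1+\frac{12\gamma e^{-2\xi}\sin^2\theta}{|1+s|^4}\ .
\label{Vs}
\end{equation}
Near the axis the kinetic term is $\frac34(\dot\xi^2+\dot\theta^2)$, and the last factor of $V$ is $1+O(\theta^4)$. Keeping the leading term in $\delta$ at large $\xi$,
\begin{equation}
\ln\frac{V}{V_0}\simeq2\ln(1-e^{-\xi})+e^{\xi}(\Re\delta-\theta\Im\delta)
+\left[1+\frac{e^{-\xi}}{(1-e^{-\xi})^2}-\frac{12\gamma e^{-2\xi}}{(1+e^{-\xi})^4}\right]\theta^2\ .
\label{exp}
\end{equation}
For large $\gamma$, the bracket changes sign at a point $\xi_c$ on the plateau. We define
\begin{equation}
N_c\equiv\frac34e^{\xi_c}\simeq\frac{\sqrt{27\gamma}}{2}\simeq31\,\frac{\sqrt c}{\Lambda}\ ,\qquad q\equiv e^{\xi_c-\xi}\ .
\end{equation}
The bracket equals $(1-q^2)[1+O(1/N_c)]$. We will need $N_c=30$--$50$, which corresponds to $\Lambda/\sqrt c\approx1.0$--$0.6$, and we use $1/N_c$ as an expansion parameter.

Let $n$ count e-folds from the critical point, and let a prime denote $d/dn$. The slow-roll equation $\xi'=-\frac43e^{-\xi}$ gives
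\begin{equation}
q=\frac{1}{1-n/N_c}\ ,\qquad q'=\frac{q^2}{N_c}\ .
\label{q}
\end{equation}

\subsection{CMB Observables}

The pivot scale crosses the horizon at some $\xi_*>\xi_c$, where $\theta$ is massive and the potential is that of Starobinsky. With $N_e\equiv\frac34e^{\xi_*}$, the standard results are
\begin{equation}
n_s=1-\frac{2}{N_e}\ ,\qquad r=\frac{12}{N_e^2}\ ,\qquad H=\frac{\pi\sqrt{6A_s}}{N_e}\ ,
\label{cmb}
\end{equation}
where $A_s=2.1\times10^{-9}$~\cite{Planck}. Since inflation ends early, $N_e$ exceeds the number of e-folds that actually remain, and $n_s$ is raised.

We have neglected the slope due to $\Re\delta$ in~\eqref{exp}. This requires $|\Re\delta|\ll9/(8N_e^2)$, or $m_{3/2}\cos^2\alpha\ll2\times10^6$ GeV for $N_e\approx72$. The scale agrees with the PeV bound found numerically in~\cite{CRK1,CRK2}.

\subsection{Growth of the Imaginary Part}

From~\eqref{exp}, the equation $\theta''+3\theta'=-2\,\partial_\theta\ln V$ reads
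\begin{equation}
\theta''+3\theta'-4(q^2-1)\,\theta=j\ ,\qquad j=\frac{8N_c}{3q}\Im\delta\ .
\label{lin}
\end{equation}
The local growth rate $\nu$ solves $\nu(\nu+3)=4(q^2-1)$, so
\begin{equation}
\nu=\frac{\sqrt{16q^2-7}-3}{2}\ ,\qquad\nu'=\frac{8q^3}{(2\nu+3)N_c}\ .
\end{equation}
It is of order one during most of the growth, so we do not assume slow roll for $\theta$. Since $\nu'=O(1/N_c)$, the dominant homogeneous solution $U$ has the WKB form $U'/U=\nu-\nu'/(2\nu+3)+O(N_c^{-2})$. Normalising to $U=1$ at $n=0$,
\begin{equation}
U=\sqrt{\frac{3}{2\nu+3}}\;e^{N_cI(q)}\ ,\qquad
I(q)=\int_1^q\frac{\nu\,dq}{q^2}=2\ln\frac{4q+2\nu+3}{7}-\frac{\nu}{q}\ .
\label{U}
\end{equation}
The closed form can be checked by differentiation, using $d\nu/dq=8q/(2\nu+3)$. Near the critical point,
\begin{equation}
\nu\simeq\frac{8n}{3N_c}\ ,\qquad\ln U=\frac{4n^2}{3N_c}-\frac{8n}{9N_c}+O\!\left(\frac{n^3}{N_c^2}\right).
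\label{Usmall}
\end{equation}
The corrections dropped in~\eqref{lin} change $\ln U$ by $O(n^2/N_c^2)$. This is $O(1/N_c)$ for $|n|\lesssim\sqrt{N_c}$. At $n\sim N_c$ it amounts to a delay of $O(1)$ e-folds, and so to a change of $O(1/N_c)$ in $q$.

We now put $\theta=A(n)U$ in~\eqref{lin}, which gives $A''+(3+2U'/U)A'=j/U$. The velocity $A'$ relaxes within about an e-fold, while the source varies over $\sqrt{N_c}$ e-folds. Thus $A$ tends to the constant
\begin{equation}
\bar A\simeq\int\frac{j\,dn}{(2\nu+3)\,U}\simeq\frac89N_c\Im\delta\int_{-\infty}^{\infty}e^{-4n^2/(3N_c)}\,dn\ .
\end{equation}
The corrections of relative order $N_c^{-1/2}$ are odd in $n$ and integrate to zero. Early times do not contribute: the region $q<3/4$ is suppressed by $e^{-N_cI(3/4)}\approx e^{-0.135N_c}$, and any initial displacement is damped while $\theta$ is massive. Using~\eqref{mt},
\begin{equation}
\bar A^2=\frac{16\pi}{81}\,N_c^3\,\frac{\mt}{H}\,\left[1+O(1/N_c)\right].
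\label{Abar}
\end{equation}

We take $\Im\delta>0$ without loss of generality. The transition time $n_t$ is defined as the time at which the linear solution would reach $\theta=1$, that is, by $\bar AU(n_t)=1$. With $q_t=q(n_t)$ and $\nu_t=\nu(q_t)$, this reads
\begin{equation}
N_cI(q_t)=\ln\frac{1}{\bar A}+\frac12\ln\left(1+\frac{2\nu_t}{3}\right).
\label{qt}
\end{equation}
The function $I$ increases from zero for $q>1$, so at leading order this fixes $q_t$ uniquely. It depends only logarithmically on $\mt$.

\section{Power Spectrum and Gravitational Waves}\label{sec:gw}

\subsection{Fluctuations of the Growing Mode}

The fluctuations of $\theta$ obey the homogeneous version of~\eqref{lin} with an added term $(k/aH)^2\delta\theta$, where $a$ is the scale factor. Their mixing with $\delta\xi$ and with the metric is suppressed by the background value of $\theta$, which is below $10^{-2}$ while the relevant modes cross the horizon. Let $n_k$ be the time at which $k=aH$.

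For constant $\nu$, the Bunch-Davies mode is a Hankel function of order $\nu+3/2$. The canonical field is $\sqrt{3/2}\,\theta$, so outside the horizon
\begin{equation}
P_{\delta\theta}=\frac{H^2}{6\pi^2}\left[\frac{2^\nu\,\Gamma(\nu+3/2)}{\Gamma(3/2)}\right]^2e^{2\nu(n-n_k)}\ .
\end{equation}
The rate $\nu$ changes by $O(1/N_c)$ during horizon crossing, so we can match this solution onto $\delta\theta=\delta A\,U$. The amplitude $\delta A$ is Gaussian, with spectrum
\begin{equation}
P_A(k)\simeq\frac{H^2}{6\pi^2}\left[\frac{2^\nu\,\Gamma(\nu+3/2)}{\Gamma(3/2)\,U}\right]^2_{n=n_k}
\simeq\frac{H^2}{6\pi^2}\exp\left[-\frac{8}{3N_c}\ln^2\frac{k}{k_{pk}}\right].
\label{PA}
\end{equation}
The second form follows from~\eqref{Usmall} and holds for $|n_k|\lesssim\sqrt{N_c}$. The peak is at $n_k=\frac13+\ln2+\psi(3/2)\approx1.06$, where $\psi$ is the digamma function, and its height has relative error $O(1/N_c)$. In our benchmarks the CMB modes cross at $q<2/3$. They are suppressed by at least $e^{-2N_cI(2/3)}\approx e^{-0.6N_c}$ relative to the peak and do not affect~\eqref{cmb}.

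\subsection{Conversion into Curvature Perturbations}\label{sec:conv}

The peak modes are far outside the horizon when the evolution becomes non-linear. We can therefore use the $\delta N$ formula~\cite{SaS,LMS}: the curvature perturbation $\zeta$ is the fluctuation of the time $n_f$ at which a patch with amplitude $A=\bar A+\delta A$ reaches a fixed density $\rho_f$.

At this stage the source $j$ is negligible. As $N_c\to\infty$ at fixed $q$ and $\theta$, we have $\gamma v^2=O(1)$ and $v,\omega=O(1/N_c)$, so~\eqref{V} and~\eqref{Vs} give
\begin{equation}
\mathcal L\to\frac34\,\frac{(\dot q/q)^2+\dot\theta^2}{\cos^2\theta}-V_\infty\ ,\qquad
V_\infty=\frac{V_0}{\cos^2\theta\,(1+q^2\sin^2\theta)}\ .
\label{Linf}
\end{equation}
The corrections are smooth in $1/N_c$, and the limiting equations of motion in e-fold time contain no parameter.

The instability does end slow roll. With $D=1-V_\infty/V_0$, direct differentiation gives
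\begin{equation}
\epsilon_V=\frac13\cos^2\theta\left[(q\partial_q\ln V_\infty)^2+(\partial_\theta\ln V_\infty)^2\right]
=\frac43\left[\sin^4\theta+D^2\,\frac{\cos^6\theta}{\sin^2\theta}\right].
\end{equation}
This is bounded away from zero once $D$ is, so the density keeps falling. For $D\ge1/2$ we have $\epsilon_V>1/3$, because $4t^3+(1-t)^3-t>0$ for $t=\sin^2\theta\in[0,1]$. We may take $\rho_f$ to be $V_0/2$, or any smaller fixed fraction of $V_0$.

In the system~\eqref{Linf}, each point $(q,0)$ with $q>1$ is an equilibrium. It has one neutral direction along the axis, one unstable direction with rate $\nu$, and two stable directions with rates $-3$ and $-3-\nu$. The axis is thus normally hyperbolic. By Fenichel's theorem~\cite{Fenichel}, such a line persists under a small smooth perturbation, and its unstable fibres depend smoothly on the base point and on the perturbation. At finite $N_c$ the line is the slow-roll trajectory~\eqref{q}.

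The stable modes have decayed by this time, so every patch lies on the unstable manifold. Its trajectory is labelled by a single number, the value $q_t$ at which $AU=1$. It follows that
\begin{equation}
n_f=n_t+F(q_t;1/N_c)\ ,
\end{equation}
where $F$ is smooth and has a limit, determined by~\eqref{Linf}, as $N_c\to\infty$. Differentiating $AU(n_t)=1$ and using~\eqref{q},
\begin{equation}
\frac{dn_f}{d\ln A}=-\left.\frac{U}{U'}\right|_{n_t}\left(1+\frac{q_t^2}{N_c}\,\partial_{q_t}F\right)
=-\frac{1}{\nu_t}\left[1+O(1/N_c)\right].
\label{dN}
\end{equation}
The non-linear motion therefore drops out at leading order, and
\begin{equation}
\zeta\simeq-\frac{1}{\nu_t}\ln\left(1+\frac{\delta A}{\bar A}\right).
\label{zeta}
\end{equation}
This is the logarithmic form familiar from other waterfalls~\cite{PX}. The fluctuation $\delta\xi$ adds the usual contribution of order $10^{-9}$, which we neglect.

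On the final slice, different patches differ only through $\delta q_t\simeq q_t^2\zeta/N_c$. The perturbation is thus adiabatic up to a relative remainder $O(1/N_c)$. Our third assumption is that the later oscillations and reheating do not amplify this remainder by a factor of order $N_c$, so that $\zeta$ is conserved.

Combining~\eqref{Abar}, \eqref{PA} and~\eqref{zeta}, we obtain
\begin{equation}
P_\zeta(k)=\frac{P_A(k)}{\nu_t^2\bar A^2}=P_{pk}\exp\left[-\frac{8}{3N_c}\ln^2\frac{k}{k_{pk}}\right],\qquad
P_{pk}=\frac{27\,H^3}{32\pi^3\,\nu_t^2N_c^3\,\mt}\ ,
\label{P}
\end{equation}
which is~\eqref{main}. The relative errors in $P_{pk}$ are $O(1/N_c)$ at fixed $q_t$, and $O(\sigma^2)$ from expanding the logarithm, where
\begin{equation}
\sigma^2=\frac{\langle\delta A^2\rangle}{\bar A^2}=\sqrt{\frac{3\pi N_c}{8}}\;\nu_t^2P_{pk}\ .
\end{equation}
For $N_c=40$ and $\mt\ge0.1$ GeV we have $\sigma^2<0.01$. Our calculation does not apply as $\mt\to0$, where quantum diffusion takes over.

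\subsubsection{An Estimate of the Correction}

We can gauge the size of the correction in~\eqref{dN} by solving the overdamped version of~\eqref{Linf}. This is only an estimate, since $\nu_t$ is not small, and it is not used in~\eqref{P}. Set $p=q^2\cos^2\theta-1$, $B=1+q^2\sin^2\theta$ and $p_t=q_t^2-1$. The gradient flow conserves $B^2-p^2=1-p_t^2$ and satisfies $dn=\frac38[(1+p)^{-1}+(B-1)^{-1}]\,dp$. Hence
\begin{equation}
n=\frac38\ln[(1+p)(p+B)]+\frac{3}{8p_t}\ln\frac{B^2-1}{(p+p_t)(p+p_tB)}+\text{const}\ .
\end{equation}
At early times $B^2-1\simeq2q_t^2\theta^2$, and at late times $V_\infty\simeq2V_0/p$. For $\rho_f\ll V_0$ this gives
\begin{equation}
F\approx\frac34\ln\frac{2\sqrt2\,V_0}{q_t^2\,\rho_f}+\frac{3}{4p_t}\ln\frac{\sqrt2\,p_t}{q_t^2}\ .
\label{F}
\end{equation}
For $N_c=40$ and $q_t=1.64$, the correction $q_t^2\,\partial_{q_t}F/N_c$ is about $-0.03$.

\subsection{Gravitational Wave Spectrum}

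For modes that re-enter during radiation domination, the induced energy fraction has the form
\begin{equation}
\Omega_{GW,r}(k)=\int dx\,dy\;\mathcal T(x,y)\,P_\zeta(xk)\,P_\zeta(yk)\ ,
\end{equation}
where the kernel is non-negative, has power-law tails, and integrates to $0.822$~\cite{KT,ERR}. The spectrum~\eqref{P} has variance $3N_c/16\gg1$ in $\ln k$, so at leading order it can be taken outside the integral, as for any broad lognormal peak~\cite{PS}. Redshifting to the present multiplies the result by $1.62\times10^{-5}(106.75/g_*)^{1/3}h^{-2}$. With $g_*=106.75$,
\begin{equation}
h^2\Omega_{GW}(f)\simeq1.33\times10^{-5}\,P_{pk}^2\,\exp\left[-\frac{16}{3N_c}\ln^2\frac{f}{f_{pk}}\right].
\label{GW}
\end{equation}
The pivot scale, of frequency $f_*=7.7\times10^{-17}$ Hz, crosses the horizon at $n=N_c-N_e$. Therefore, up to a factor of order one,
\begin{equation}
f_{pk}\approx3f_*\,e^{N_e-N_c}\ .
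\label{f}
\end{equation}
Equations~\eqref{P}, \eqref{GW} and~\eqref{f} involve $N_e$, which can be taken from the measured tilt.

To predict $N_e$ instead, we need the thermal history. Write the density during the matter-like oscillations as $\rho=V_0\,e^{-3(n-n_t-N_d)}$, which defines a delay $N_d$. Entropy conservation after reheating at temperature $T_{rh}$ then gives
\begin{equation}
N_e=N_*-N_d+\frac{N_c}{q_t}\ ,\qquad
N_*=\ln\left[\frac{T_0}{k_*}\left(\frac{43\pi^2}{990}HT_{rh}\right)^{1/3}\right]\approx50.3+\frac13\ln\frac{T_{rh}}{10^9\,\text{GeV}}\ ,
\label{Ne}
\end{equation}
where $T_0$ is the CMB temperature and $k_*=0.05\ \text{Mpc}^{-1}$.

We have not computed $N_d$. The deformation ceases to matter at $\rho\sim\mu^2/(3\gamma)$, and extrapolating~\eqref{F} to that density suggests $N_d\approx2$. We adopt $N_d=3$, with an uncertainty of a couple of e-folds that is degenerate with $T_{rh}$. One e-fold changes $n_s$ by $4\times10^{-4}$, $P_{pk}$ by $4\%$, and $f_{pk}$ by a factor $e$.

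\begin{table}[h]
\centering
\begin{tabular}{cccccccccc}
$N_c$&$\mt$ (GeV)&$q_t$&$\nu_t$&$N_e$&$n_s$&$r$&$P_{pk}$&$f_{pk}$ (Hz)&$h^2\Omega_{GW}(f_{pk})$\\
\hline\hline
30&1&1.82&1.89&63.8&0.969&0.0029&$1.2\times10^{-4}$&0.1&$2\times10^{-13}$\\
40&0.1&1.69&1.61&71.0&0.972&0.0024&$4.9\times10^{-4}$&0.007&$3\times10^{-12}$\\
40&1&1.64&1.50&71.7&0.972&0.0023&$5.5\times10^{-5}$&0.01&$4\times10^{-14}$\\
40&10&1.58&1.38&72.6&0.972&0.0023&$6.3\times10^{-6}$&0.03&$5\times10^{-16}$\\
50&1&1.53&1.26&80.0&0.975&0.0019&$2.9\times10^{-5}$&0.002&$1\times10^{-14}$
\end{tabular}
\caption{Leading-order values from~\eqref{cmb}, \eqref{Abar}, \eqref{qt}, \eqref{P} and \eqref{GW}--\eqref{Ne}, for $T_{rh}=10^9$ GeV and $N_d=3$. From the size of the expansion parameters, we expect errors of about $10^{-3}$ in $n_s$ and a few tens of per cent in the amplitudes.}
\label{tab}
\end{table}

Table~\ref{tab} lists five benchmarks. All the peaks re-enter after reheating, which corresponds to about $26$ Hz. The power-law-integrated sensitivities~\cite{Schmitz} are of order $h^2\Omega_{GW}\sim10^{-13}$ at a few mHz for LISA, and $10^{-17}$ near $0.1$ Hz for DECIGO and BBO. Leaving aside astrophysical foregrounds, all five points are within reach of DECIGO and BBO, and the second is also within reach of LISA. The values of $N_c$ that give the observed tilt are the ones that place the peak in the band of these detectors.

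\subsection{The Gravitino Mass and the Absence of Tuning}

Inserting numbers in~\eqref{P} and~\eqref{GW},
\begin{equation}
h^2\Omega_{GW}(f_{pk})\simeq3.9\times10^{-14}\left(\frac{1\ \text{GeV}}{m_{3/2}\sin^2\alpha}\right)^2\left(\frac{40}{N_c}\right)^6\left(\frac{72}{N_e}\right)^6\left(\frac{1.5}{\nu_t}\right)^4 .
\label{law}
\end{equation}
This relation can be inverted. The width of the signal gives $N_c$, the tilt gives $N_e$, and the height then gives $m_{3/2}\sin^2\alpha$ through~\eqref{qt} and~\eqref{law}. The peak frequency~\eqref{f} remains as a consistency check that does not depend on $T_{rh}$.

Since $\sin^2\alpha\le1$, a detection sets a lower bound on $m_{3/2}$. Conversely, within the regime $\sigma\ll1$, a given gravitino mass implies a minimum signal. For $N_c\approx40$, the signal is both calculable and observable for $\mt$ from $0.1$ GeV to a few tens of GeV. This covers light gravitinos with a phase of order one, and a TeV gravitino with $0.01\lesssim|\sin\alpha|\lesssim0.2$.

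Finally, we compute the sensitivity of the peak to the parameters. Let $\kappa=\nu'/\nu^2$ at $n_t$, which is $0.06$--$0.07$ for the points of Table~\ref{tab}. Varying~\eqref{qt}, and dropping its slowly varying last term, gives
\begin{equation}
d\ln\nu_t=-\kappa\left[d\ln\bar A+N_cI(q_t)\,d\ln N_c\right].
\end{equation}
We take $\mu$, $\Im\delta$ and $N_c\propto1/\Lambda$ as independent, and use $P_{pk}\propto\mu^2/(\nu_t\bar A)^2$ with $\bar A\propto N_c^{3/2}\Im\delta$. Then
\begin{equation}
\frac{\partial\ln P_{pk}}{\partial\ln\mu}=2\ ,\qquad
\frac{\partial\ln P_{pk}}{\partial\ln\Im\delta}=-2+2\kappa\approx-1.9\ ,\qquad
\frac{\partial\ln P_{pk}}{\partial\ln\Lambda}=3-\kappa\,(2N_cI+3)\approx1.5\ .
\end{equation}
A $10\%$ change in any of these parameters changes the peak by about $20\%$ or less. By comparison, in~\cite{CRK2} relative changes of order $10^{-4}$ in $b$ move the peak by an order of magnitude.

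The condition $l\simeq1/3$ is still needed for the plateau, as in all versions of the ENO model. The peak does not tighten it. Near $z=1$, a departure from $l=1/3$ acts as $\Re\delta\to\Re\delta+1-3l$. It changes the drift of the inflaton at the critical point by a fraction $\frac89(1-3l)N_c^2$, which is smaller than its effect at the pivot scale by $(N_c/N_e)^2$.

\section{Conclusions}\label{sec:concl}

We have studied the No-Scale Wess-Zumino model with a complex Polonyi term and the quartic deformation~\eqref{K}. The potential is non-negative and cannot trap the inflaton. The imaginary part of the inflaton becomes unstable on the plateau, and its displacement is fixed by the gravitino mass and the CP phase. This leads to the closed-form spectra~\eqref{P} and~\eqref{GW}.

These results improve on~\cite{CRK2} in three ways. The numerical correlation between the GW signal and the gravitino mass is replaced by the invertible relation~\eqref{law}. The tuned inflexion point is replaced by a mechanism with one fewer \kahler\ parameter and sensitivities of order one. The tilt moves into the range preferred by ACT and SPT with DESI, and the model predicts $r\approx0.002$--$0.003$.

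The positivity of the potential and the absence of other stationary points at $\delta=0$ are exact. The spectra are leading-order asymptotic results under the three assumptions of Section~\ref{sec:model}, and they have not been checked numerically. The delay $N_d$, which affects the tabulated tilts and frequencies, is only estimated. The signal measures $m_{3/2}\sin^2\alpha$ and not $m_{3/2}$ alone.

A numerical treatment of the oscillations would fix $N_d$ and test the third assumption. A complete model would also have to stabilise $T$ without breaking CP, and satisfy the gravitino abundance bounds, which depend on the visible sector. Finally, the peak grows as $m_{3/2}\sin^2\alpha$ decreases, so primordial black hole limits should bound this combination from below. Finding that bound requires a stochastic analysis.

\end{document}
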